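\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{Periodic solutions to relativistic Kepler problems:\\
an elementary min-max argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boscaggin, Dambrosio and Papini proved that the planar relativistic Kepler problem with a $T$-periodic external potential has at least two $T$-periodic solutions for each non-zero winding number. We give a short, self-contained proof under the same hypotheses. Non-smooth critical point theory is replaced by one explicit descent step and by a continuous functional which lies below the action and touches it only at solutions. As a complement, we recover their description of the minimizers of the unforced problem without index theory.
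\end{abstract}

\section{Introduction}

A relativistic particle of mass $m$, attracted by a fixed centre and subject to an external potential $U$, obeys the equation
\begin{equation}\label{eq:main}
\frac{d}{dt}\left(\frac{m\dot{x}}{\sqrt{1-|\dot{x}|^{2}/c^{2}}}\right)
=-\alpha\frac{x}{|x|^{3}}+\nabla_{x}U(t,x),\qquad x\in\RR^{2}\setminus\{0\},
\end{equation}
where $m,c,\alpha>0$. The corresponding action on $T$-periodic paths is
\[
I(x)=\int_0^T\left[mc^2\left(1-\sqrt{1-\frac{|\dot x|^2}{c^2}}\right)+\frac{\alpha}{|x|}+U(t,x)\right]dt .
\]
When $U$ is small and periodic in time, periodic solutions were found near circular orbits by Gallo \cite{Ga19} and near non-circular ones by Boscaggin, Dambrosio and Feltrin \cite{BoDaFe21}. Boscaggin, Dambrosio and Papini \cite{BoDaPa24} then treated potentials of any size. Their main result is the following.

\begin{Theorem}\label{thmain}
Let $U$ be $T$-periodic in time and satisfy the Carath\'eodory conditions of Assumption~\ref{ass:U}. For every $k\in\ZZ\setminus\{0\}$, equation \eqref{eq:main} has at least two $T$-periodic solutions with winding number $k$ around the origin.
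\end{Theorem}

In \cite{BoDaPa24} the first solution is a minimizer, in the spirit of Gordon \cite{Go77}, and the second comes from a min-max over non-contractible loops of paths. Since $I$ is neither smooth nor finite everywhere, the proof uses Szulkin's theory \cite{Sz86} in the setting of Arcoya, Bereanu and Torres \cite{ArBeTo19}. It requires an extension to singular functionals of the non-smooth min-max principle of Livrea and Marano \cite{LiMa04}, based on Ekeland's principle and a deformation theorem. It also requires a weak Palais--Smale condition and a proof that generalized critical points solve \eqref{eq:main}. The same principle underlies the later work \cite{BoDaPa24b}. Related relativistic problems have been made smooth by reduction to a non-singular equation, for pendulum systems \cite{JeMaSe15}, or by Ekeland--Lasry regularization \cite{BePi26,GaLM26}. The latter needs a semiconvex action, which Assumption~\ref{ass:U} does not provide.

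\medbreak
In the first part of this paper we prove Theorem~\ref{thmain} without these tools. We keep the geometric scheme of \cite{BoDaPa24}, but work in the uniform topology, where the sublevels of $I$ are compact. By integrating twice the force along a path $x$, we define a new path $S(x)$ and a \emph{continuous} functional $J$ with two properties:
\begin{itemize}
\item $J(x)\le I(x)$, and equality forces $x$ to solve \eqref{eq:main};
\item $I\big((1-s)x+sS(x)\big)\le(1-s)I(x)+sJ(x)+o(s)$ as $s\to0^+$, uniformly on compact sets.
\end{itemize}
Applying the second property once to an almost optimal loop, we find a path at which $I$ is at most the min-max level and $J$ is at least that level, up to small errors. The first bound passes to the limit because $I$ is lower semicontinuous, and the second because $J$ is continuous. Thus $I=J$ at the limit, which is therefore a solution. Beyond calculus and integration theory, only the Ascoli--Arzel\`a theorem and the basic properties of the winding number are used.

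The ingredients have precedents. The map $S$ is a variant of the fixed point operators of Man\'asevich and Mawhin \cite{MaMa98} and of Bereanu and Mawhin \cite{BeMa08}. Moving from $x$ towards $S(x)$ is a generalized conditional gradient step \cite{FrWo56,MiFu81}, and $I-J$ is what optimization theory calls a gap function, cf.~\cite{Fu92}. Deformations by convex combinations appear in \cite{Sz86}, and descent directions given by a fixed point operator appear, for instance, in \cite{BaLi04}. Our contribution is the observation that, combined as above, they settle the min-max problem in a single step.

\medbreak
The second part, which is not needed for Theorem~\ref{thmain}, concerns the case $U\equiv0$. We prove the following form of the other main result of \cite{BoDaPa24}.

\begin{Theorem}\label{thmain2}
Let $U\equiv0$, $T>0$ and $k\ge1$, and let $N$ be the number of integers $n$ such that
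\begin{equation}\label{eq:threshold}
1\le n<k\qquad\text{and}\qquad T>\frac{2\pi\alpha}{mc^3}\,\frac{nk^3}{(k^2-n^2)^{3/2}} .
\end{equation}
Up to time translations and rotations, the $T$-periodic solutions with winding number $k$ are one circular solution $x_C$ and $N$ non-circular solutions $x^{(1)},\dots,x^{(N)}$, where $|x^{(n)}|$ has minimal period $T/n$. Moreover,
\[
I(x^{(1)})<\dots<I(x^{(N)})<I(x_C).
\]
The minimizer of $I$ among paths with winding number $k$ is $x_C$ if $N=0$, and $x^{(1)}$ otherwise.
\end{Theorem}

The classification, and the comparison between the non-circular levels, are due to \cite{BoDaFe21,BoDaPa24}. In \cite{BoDaPa24} the circular solution is ruled out as a minimizer by a Conley--Zehnder index computation; in the arXiv version, the inequality $I(x^{(N)})<I(x_C)$ is obtained only for large $T$. We notice instead that $I(x_C)$ is the endpoint value of the same increasing function that gives the other levels.

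Section~\ref{sec2} introduces $S$ and $J$, Section~\ref{sec3} proves Theorem~\ref{thmain}, and Section~\ref{sec4} proves Theorem~\ref{thmain2}.

\section{The variational setting}\label{sec2}

The hypotheses on $U$ are those of \cite{BoDaPa24}.

\begin{Assumption}\label{ass:U}
The function $U:\RR\times\RR^2\to\RR$ is measurable and $T$-periodic in $t$, and of class $C^1$ in $x$. For each $R>0$ there is $\beta_R\in L^1(0,T)$ such that $|U(t,x)|+|\nabla_xU(t,x)|\le\beta_R(t)$ for a.e.\ $t\in[0,T]$ and all $|x|\le R$.
\end{Assumption}

A \emph{solution} is a $C^1$ function $x$, with $x\neq0$ and $|\dot x|<c$ everywhere, whose momentum $m\dot x/\sqrt{1-|\dot x|^2/c^2}$ is locally absolutely continuous and satisfies \eqref{eq:main} almost everywhere. If $\nabla_xU$ is continuous, such a solution is classical.

From now on $m=c=1$. This is achieved by replacing $x$, $\alpha$ and $U(t,x)$ with $x/c$, $\alpha/(mc^3)$ and $U(t,cx)/(mc^2)$, which divides the action by $mc^2$. We identify $\RR^2$ with $\CC$, write $\|\cdot\|$ for the supremum norm, and set
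\[
V(t,x)=\frac{\alpha}{|x|}+U(t,x),\qquad F(v)=1-\sqrt{1-|v|^2},\qquad g(p)=\frac{p}{\sqrt{1+|p|^2}} .
\]
The function $F$ is continuous and convex on the closed unit disc, and $g(p)$ is the velocity corresponding to the momentum $p$. For $|v|\le1$ and $p\in\RR^2$,
\begin{equation}\label{eq:young}
F(v)-F(g(p))-\langle p,v-g(p)\rangle\ge0,\quad\text{with equality only if }v=g(p).
\end{equation}
Indeed, the left-hand side equals $\sqrt{1+|p|^2}-\langle p,v\rangle-\sqrt{1-|v|^2}$, so this is the Cauchy--Schwarz inequality for $(p,1)$ and the unit vector $(v,\sqrt{1-|v|^2})$.

\subsection{The action functional}

Fix $k\neq0$. Let $D$ be the convex set of $T$-periodic, $1$-Lipschitz maps $\RR\to\RR^2$, with the uniform topology, and let
\[
X=\{x\in D:\ x\text{ never vanishes and has winding number }k\}.
\]
The set $X$ contains $t\mapsto\rho e^{2\pi ikt/T}$ for small $\rho>0$. By homotopy invariance of the winding number,
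\begin{equation}\label{eq:rouche}
x\in X,\quad y\in D,\quad \|y-x\|<\min|x|\quad\Longrightarrow\quad y\in X .
\end{equation}
On $X$ we write $I=\psi+\Phi$, with
\[
\psi(x)=\int_0^TF(\dot x)\,dt,\qquad \Phi(x)=\int_0^TV(t,x)\,dt,
\]
and we denote by $f_x(t)=\nabla_xV(t,x(t))$ the force along $x$. The functional $\psi$ is defined and convex on all of $D$, and $0\le\psi\le T$. By dominated convergence, $\Phi:X\to\RR$ and $x\mapsto f_x\in L^1(0,T)$ are continuous, and $\frac{d}{ds}\Phi(x+sw)=\int_0^T\langle f_{x+sw},w\rangle\,dt$ along any segment contained in $X$.

\begin{Lemma}\label{lem:compact}
The functional $I$ is lower semicontinuous on $X$, and its sublevels $\{x\in X: I(x)\le M\}$ are compact.
\end{Lemma}

\begin{proof}
For $\tau>0$, the functional $x\mapsto\int_0^TF\big(\frac{x(t+\tau)-x(t)}{\tau}\big)\,dt$ is continuous on $D$. It is at most $\psi$ by Jensen's inequality and periodicity, and it tends pointwise to $\psi$ as $\tau\to0^+$ by dominated convergence. So $\psi$ is a supremum of continuous functionals, and $I$ is lower semicontinuous.

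Every $x\in X$ satisfies $\|x\|\le T$: otherwise its image would lie in a disc of radius $T$ missing the origin, against $k\ne0$. If $\rho=\min|x|=|x(t_0)|$, then $|x(t_0+t)|\le\rho+t$ for $t\ge0$, whence
\[
I(x)\ge\alpha\log(1+T/\rho)-\|\beta_T\|_{L^1}.
\]
Each sublevel is therefore a closed subset of $\{x\in X:\min|x|\ge\delta\}$ for some $\delta>0$. This set is compact by the Ascoli--Arzel\`a theorem and \eqref{eq:rouche}.
\end{proof}

\subsection{A continuous functional below the action}

For $x\in X$ and $t\in[0,T]$, let $q_x(t)=\int_0^tf_x$. There is exactly one $b_x\in\RR^2$ such that
\begin{equation}\label{eq:b}
\int_0^Tg\big(b_x+q_x(t)\big)\,dt=0,
\end{equation}
because the left-hand side is the gradient at $b_x$ of the strictly convex, coercive function $b\mapsto\int_0^T\sqrt{1+|b+q_x|^2}\,dt$ (cf.~\cite{BeMa08}). We have $|b_x|\le\|q_x\|$, since otherwise $\langle b_x,g(b_x+q_x(t))\rangle>0$ for all $t$. If $x_n\to x$, then $q_{x_n}\to q_x$ uniformly, so $b_{x_n}$ is bounded and all its limit points solve \eqref{eq:b}. Hence
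\[
p_x:=b_x+q_x\in C([0,T],\RR^2)
\]
depends continuously on $x$. Define
\[
S(x)(t)=x(0)-q_x(T)+\int_0^tg(p_x(\tau))\,d\tau,\qquad t\in[0,T].
\]
By \eqref{eq:b} and $|g|<1$, this function extends periodically to an element of $D$. Finally, set
\[
J(x)=\psi(S(x))+\Phi(x)+\int_0^T\langle f_x,S(x)-x\rangle\,dt .
\]
The map $S:X\to D$ is continuous, and so is $x\mapsto\psi(S(x))=\int_0^TF(g(p_x))\,dt$. Thus \emph{$J$ is continuous on $X$}.

\begin{Lemma}\label{lem:gap}
For every $x\in X$ we have $J(x)\le I(x)$. If equality holds, then $x$ is a $T$-periodic solution of \eqref{eq:main}.
\end{Lemma}

\begin{proof}
Write $p=p_x$ and $w=S(x)-x$. Then
\[
\dot p=f_x,\qquad \dot w=g(p)-\dot x,\qquad w(0)=w(T)=-\big(p(T)-p(0)\big).
\]
Integrating by parts in $\int_0^T\langle\dot p,w\rangle\,dt$, we obtain
\[
I(x)-J(x)=|p(T)-p(0)|^2+\int_0^T\Big[F(\dot x)-F(g(p))-\langle p,\dot x-g(p)\rangle\Big]dt .
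\]
By \eqref{eq:young} this is non-negative, and it vanishes only if $p(T)=p(0)$ and $\dot x=g(p)$ a.e. In that case $p$ extends to a periodic, locally absolutely continuous function, $x$ is $C^1$ with $|\dot x|<1$, and $p=\dot x/\sqrt{1-|\dot x|^2}$. The identity $\dot p=f_x$ is then \eqref{eq:main}.
\end{proof}

For $s\in[0,1]$ and $x\in X$, let $\eta_s(x)=(1-s)x+sS(x)\in D$.

\begin{Lemma}\label{lem:step}
Let $K\subset X$ be compact and non-empty. There are $s_0\in(0,1)$ and a function $\varepsilon(s)$, tending to $0$ as $s\to0^+$, such that for all $x\in K$ and $s\in[0,s_0]$ we have $\eta_s(x)\in X$ and
\begin{equation}\label{eq:step}
I(\eta_s(x))\le(1-s)I(x)+sJ(x)+s\,\varepsilon(s).
\end{equation}
\end{Lemma}

\begin{proof}
On $K$, $\min|x|$ is bounded away from zero and $\|S(x)-x\|$ is bounded. So \eqref{eq:rouche} gives $s_0$ such that $\eta_s(K)\subset X$ for $s\le s_0$. The function
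\[
G(s,x)=\frac{d}{ds}\Phi(\eta_s(x))=\int_0^T\langle f_{\eta_s(x)},S(x)-x\rangle\,dt
\]
is continuous, hence uniformly continuous, on $[0,s_0]\times K$. Therefore
\[
\varepsilon(s):=\max\big\{|G(\tau,x)-G(0,x)|:\ 0\le\tau\le s,\ x\in K\big\}
\]
tends to $0$ with $s$, and $\Phi(\eta_s(x))\le\Phi(x)+sG(0,x)+s\,\varepsilon(s)$. Adding the convexity inequality $\psi(\eta_s(x))\le(1-s)\psi(x)+s\psi(S(x))$ gives \eqref{eq:step}.
\end{proof}

\section{The forced problem: two solutions}\label{sec3}

We now prove Theorem~\ref{thmain}.

\subsection{A solution at the minimal level}\label{sec3.1}

By Lemma~\ref{lem:compact}, $I$ attains its minimum $\mu$ on $X$. Let $\bar x$ be any minimizer. Lemma~\ref{lem:step} with $K=\{\bar x\}$ gives
\[
\mu\le(1-s)\mu+sJ(\bar x)+s\,\varepsilon(s).
\]
Subtracting $(1-s)\mu$, dividing by $s$ and letting $s\to0^+$, we find $J(\bar x)\ge\mu=I(\bar x)$. By Lemma~\ref{lem:gap}, \emph{every minimizer is a solution}.

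\subsection{A solution at the min-max level}\label{sec3.2}

Let $\mathbb S^1\subset\CC$ be the unit circle. Let $\Gamma$ be the set of continuous maps $\gamma:\mathbb S^1\to X$ such that the curve of initial positions $\zeta\mapsto\gamma(\zeta)(0)$ has winding number $1$ around the origin. Since no path in $X$ vanishes, $\Gamma$ is invariant under homotopies in $X$. Set
\[
\ell=\inf_{\gamma\in\Gamma}\ \sup_{\zeta\in\mathbb S^1}I(\gamma(\zeta)).
\]
The loop of rotations $\zeta\mapsto\zeta\bar x$ belongs to $\Gamma$. On it $I$ is bounded, because $\psi\le T$ and $\Phi$ is continuous. Hence $\mu\le\ell<+\infty$.

\begin{Proposition}\label{pro:minmax}
There is a solution $x^*\in X$ with $I(x^*)=\ell$.
\end{Proposition}

\begin{proof}
Apply Lemma~\ref{lem:step} to the compact set $K=\{I\le\ell+1\}$. Given $s\in(0,s_0]$, choose $\gamma\in\Gamma$ on which $I\le\ell+s^2$; its image lies in $K$. The loops $\eta_\tau\circ\gamma$, $0\le\tau\le s$, form a homotopy in $X$, so $\eta_s\circ\gamma\in\Gamma$. By the definition of $\ell$, some point $x_s$ in the image of $\gamma$ satisfies $I(\eta_s(x_s))\ge\ell-s^2$. Then \eqref{eq:step} gives
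\[
\ell-s^2\le(1-s)(\ell+s^2)+sJ(x_s)+s\,\varepsilon(s).
\]
We have thus found $x_s\in K$ with
\[
J(x_s)\ge\ell-2s-\varepsilon(s)\qquad\text{and}\qquad I(x_s)\le\ell+s^2 .
\]
Along a sequence $s\to0^+$, the points $x_s$ converge to some $x^*\in K$. Since $J$ is continuous and $I$ is lower semicontinuous, $J(x^*)\ge\ell\ge I(x^*)$. By Lemma~\ref{lem:gap}, equality holds throughout and $x^*$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmain}]
If $\ell>\mu$, then $\bar x$ and $x^*$ are distinct solutions in $X$.

Suppose that $\ell=\mu$, and fix an open half-line $\mathcal R$ issuing from the origin. A closed curve with winding number $1$ meets $\mathcal R$, so every $\gamma\in\Gamma$ passes through a path $x$ with $x(0)\in\mathcal R$. Hence there are $x_n\in X$ with $x_n(0)\in\mathcal R$ and $I(x_n)\to\mu$. By Lemma~\ref{lem:compact}, a subsequence converges to a minimizer $x\in X$, and $x(0)\in\mathcal R$ because $x(0)\ne0$. By Section~\ref{sec3.1}, $x$ is a solution. Different half-lines give different solutions, so in this case $X$ contains infinitely many.
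\end{proof}

\begin{Remark}
The proof gives a more precise alternative. Either there is a solution in $X$ whose action exceeds the minimum, or every half-line from the origin contains the initial position of a minimizing solution. The second case occurs, for example, when $U\equiv0$.
\end{Remark}

\section{The unforced problem: action levels}\label{sec4}

In this section $U\equiv0$ and $k\ge1$. The orbit equation below is classical, see for instance \cite{Bo04}. For non-circular orbits, the action formula and its monotonicity are in \cite[Section~4.2]{BoDaPa24}. We derive them again in a way that includes the circular orbit.

\subsection{A common parameter for all periodic solutions}

Let $x=re^{i\theta}$ be a $T$-periodic solution with winding number $k$. Let $p$ be its momentum and $E=\sqrt{1+|p|^2}$, so that $p=E\dot x$. The energy $h=E-\alpha/r$ and the angular momentum $L=Er^2\dot\theta$ are constant, and $L>0$ because $k>0$. So $u=1/r$ is a $2\pi k$-periodic function of $\theta$ and, with $'=d/d\theta$,
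\begin{equation}\label{eq:time}
dt=\frac{hr^2+\alpha r}{L}\,d\theta,\qquad p=L(-u'+iu)e^{i\theta}.
\end{equation}
The equation of motion and the relation $|p|^2=E^2-1$ become
\begin{equation}\label{eq:binet}
L^2(u''+u)=\alpha(h+\alpha u),\qquad L^2(u'^2+u^2)=(h+\alpha u)^2-1 .
\end{equation}
Moreover $\frac{d}{dt}\langle x,p\rangle=|p|^2/E-\alpha/r=h-1/E$, so that
\begin{equation}\label{eq:virial}
\int_0^T\sqrt{1-|\dot x|^2}\,dt=\int_0^T\frac{dt}{E}=hT .
\end{equation}
In particular $0<h<1$. Integrating the first equation in \eqref{eq:binet} over $[0,2\pi k]$ then shows that $L>\alpha$. Put
\[
\omega=\sqrt{1-\alpha^2/L^2},\qquad \sigma=\sqrt{1-h^2},\qquad \nu=k\omega .
\]
The first equation in \eqref{eq:binet} gives $u=A+B\cos\omega(\theta-\theta_0)$, with $B\ge0$, and the second determines $B$:
\begin{equation}\label{eq:AB}
A=\frac{\alpha h}{L^2\omega^2},\qquad A^2-B^2=\frac{\sigma^2}{L^2\omega^2},\qquad B^2=\frac{h^2-\omega^2}{L^2\omega^4}.
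\end{equation}
Thus either $h=\omega$ and the orbit is circular, or $h>\omega$ and periodicity forces $\nu$ to be an integer. In both cases the mean values of $r$ and $r^2$ over $\theta\in[0,2\pi k]$ are, respectively,
\[
(A^2-B^2)^{-1/2}=\frac{L\omega}{\sigma}\qquad\text{and}\qquad A(A^2-B^2)^{-3/2}=\frac{\alpha hL\omega}{\sigma^3}.
\]
Using \eqref{eq:time}, we get
\begin{equation}\label{eq:period}
T=\frac{2\pi\alpha\nu}{\sigma^3},\qquad \int_0^T\frac{\alpha}{r}\,dt=Th\sigma^2+2\pi\alpha\sqrt{k^2-\nu^2}.
\end{equation}
For fixed $T$ and $k$, the number $\nu$ therefore determines
\begin{equation}\label{eq:param}
\omega=\frac{\nu}{k},\qquad L=\frac{\alpha}{\sqrt{1-\omega^2}},\qquad \sigma=\Big(\frac{2\pi\alpha\nu}{T}\Big)^{1/3},\qquad h=\sqrt{1-\sigma^2},
\end{equation}
and hence it determines the solution up to a rotation and a time translation.

Now $\sigma^2+\omega^2$ is a strictly increasing function of $\nu$, equal to $1$ at a unique $\nu_*\in(0,k)$. Since $h^2-\omega^2=1-\sigma^2-\omega^2$, a circular solution has $\nu=\nu_*$, and a non-circular one has $\nu=n$ for a positive integer $n<\nu_*$. In the original units, the latter condition is \eqref{eq:threshold}.

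Conversely, take one of these values of $\nu$. Then \eqref{eq:param} and \eqref{eq:AB} define a positive $2\pi k$-periodic function $u$ solving \eqref{eq:binet}. Introduce time by \eqref{eq:time} and let $x=e^{i\theta}/u$. The second equation in \eqref{eq:binet} says that $L(-u'+iu)e^{i\theta}=(h+\alpha u)\dot x$ is the momentum of $x$, and the first is the equation of motion. By the computation leading to \eqref{eq:period}, $x$ completes $k$ turns in time $T$. If $\nu=n<\nu_*$, then $r$ performs exactly $n$ identical oscillations in this time, so its minimal period is $T/n$.

\subsection{Comparison of the levels}

\begin{proof}[Proof of Theorem~\ref{thmain2}]
The classification has just been proved. By \eqref{eq:virial} and \eqref{eq:period}, the solution with parameter $\nu$, circular or not, has action
\[
\Upsilon(\nu)=T(1-h^3)+2\pi\alpha\sqrt{k^2-\nu^2},
\]
where $h$ is given by \eqref{eq:param}. This formula defines a smooth function on $(0,\nu_*]$. From $h\,\frac{dh}{d\nu}=-\frac{\sigma^2}{3\nu}$ and $T\sigma^3=2\pi\alpha\nu$ we obtain
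\[
\frac{d\Upsilon}{d\nu}=2\pi\alpha\left(\frac{h}{\sqrt{1-h^2}}-\frac{\omega}{\sqrt{1-\omega^2}}\right),
\]
which is positive on $(0,\nu_*)$ because $h>\omega$ there. Hence $\Upsilon(1)<\dots<\Upsilon(N)<\Upsilon(\nu_*)$, as claimed. Finally, by Section~\ref{sec3.1} a minimizer of $I$ on $X$ exists and is a solution, so it is the solution with the least action.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ArBeTo19}
D. Arcoya, C. Bereanu \& P.J. Torres, Critical point theory for the Lorentz force equation, \textit{Arch. Ration. Mech. Anal.} \textbf{232} (2019), 1685--1724.

\bibitem{BaLi04}
T. Bartsch \& Z. Liu, On a superlinear elliptic $p$-Laplacian equation, \textit{J. Differential Equations} \textbf{198} (2004), 149--175.

\bibitem{BeMa08}
C. Bereanu \& J. Mawhin, Boundary value problems for some nonlinear systems with singular $\phi$-Laplacian, \textit{J. Fixed Point Theory Appl.} \textbf{4} (2008), 57--75.

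\bibitem{BePi26}
C. Bereanu \& A. P\^irvuceanu, $S^1$-index theory for the Lorentz force equation, arXiv:2602.05015.

\bibitem{BoDaFe21}
A. Boscaggin, W. Dambrosio \& G. Feltrin, Periodic solutions to a perturbed relativistic Kepler problem, \textit{SIAM J. Math. Anal.} \textbf{53} (2021), 5813--5834.

\bibitem{BoDaPa24}
A. Boscaggin, W. Dambrosio \& D. Papini, Periodic solutions to relativistic Kepler problems: a variational approach, \textit{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} \textbf{25} (2024), 1465--1504. Section numbers refer to arXiv:2202.05604.

\bibitem{BoDaPa24b}
A. Boscaggin, W. Dambrosio \& D. Papini, Infinitely many periodic solutions to a Lorentz force equation with singular electromagnetic potential, \textit{J. Differential Equations} (2024), arXiv:2302.06189.

\bibitem{Bo04}
T.H. Boyer, Unfamiliar trajectories for a relativistic particle in a Kepler or Coulomb potential, \textit{Amer. J. Phys.} \textbf{72} (2004), 992--997.

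\bibitem{FrWo56}
M. Frank \& P. Wolfe, An algorithm for quadratic programming, \textit{Naval Res. Logist. Quart.} \textbf{3} (1956), 95--110.

\bibitem{Fu92}
M. Fukushima, Equivalent differentiable optimization problems and descent methods for asymmetric variational inequality problems, \textit{Math. Programming} \textbf{53} (1992), 99--110.

\bibitem{Ga19}
A.C. Gallo, Periodic solutions of perturbed central Hamiltonian systems, \textit{NoDEA Nonlinear Differential Equations Appl.} \textbf{26} (2019), Art. 34.

\bibitem{GaLM26}
M. Garz\'on \& S. L\'opez-Mart\'inez, A local linking theorem for relativistic action functionals, arXiv:2607.01845.

\bibitem{Go77}
W.B. Gordon, A minimizing property of Keplerian orbits, \textit{Amer. J. Math.} \textbf{99} (1977), 961--971.

\bibitem{JeMaSe15}
P. Jebelean, J. Mawhin \& C. \c{S}erban, Multiple periodic solutions for perturbed relativistic pendulum systems, \textit{Proc. Amer. Math. Soc.} \textbf{143} (2015), 3029--3039.

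\bibitem{LiMa04}
R. Livrea \& S. Marano, Existence and classification of critical points for nondifferentiable functions, \textit{Adv. Differential Equations} \textbf{9} (2004), 961--978.

\bibitem{MaMa98}
R. Man\'asevich \& J. Mawhin, Periodic solutions for nonlinear systems with $p$-Laplacian-like operators, \textit{J. Differential Equations} \textbf{145} (1998), 367--393.

\bibitem{MiFu81}
H. Mine \& M. Fukushima, A minimization method for the sum of a convex function and a continuously differentiable function, \textit{J. Optim. Theory Appl.} \textbf{33} (1981), 9--23.

\bibitem{Sz86}
A. Szulkin, Minimax principles for lower semicontinuous functions and applications to nonlinear boundary value problems, \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{3} (1986), 77--109.

\end{thebibliography}
\end{document}
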